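# A short proof of linear convergence for differential latent variable graphical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Na, Kolar and Koyejo showed that projected alternating gradient descent recovers a sparse plus indefinite low-rank difference of two precision matrices, at a linear rate and up to statistical error. We prove their theorem from three short lemmas and one descent inequality, citing only two textbook Gaussian estimates. The main step is to linearize at the true factor before estimating anything, so that incoherence of the iterates is never needed. The original proof uses four side conditions that the printed statement omits. We state them and show that the theorem is false without any one of them.

## 1. The theorem

We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_{\rm op}$ for the spectral norm, $\|\cdot\|_1$ for the induced $\ell_1$ norm, and $\|\cdot\|_{\rm row}$ for the largest Euclidean norm of a row. The matrix $M_\Omega$ agrees with $M$ on the index set $\Omega$ and is zero elsewhere.

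**Model.** We observe independent Gaussian samples in $\mathbb R^d$, $d\ge2$, of sizes $n_X,n_Y$. Their means are arbitrary and their covariances satisfy
$$a_dI\preceq A\preceq a_1I,\qquad b_dI\preceq B\preceq b_1I,\qquad a_d,b_d>0.$$
Let $\hat A,\hat B$ be the centered sample covariances, with divisors $n_X,n_Y$. Put
$$n=\min(n_X,n_Y),\qquad L=a_1b_1,\qquad \mu=a_db_d,\qquad \kappa=L/\mu .$$
Thus $\kappa$ is the product $\kappa_X\kappa_Y$ of [1]. Assume that $\Delta^*=A^{-1}-B^{-1}=S^*+R^*$, where:

- $S^*$ is symmetric, with at most $s$ nonzero entries in total and at most $\alpha d$ in each row ($s\ge1$, $\alpha>0$).
- $R^*$ has rank $r\ge1$, and its $d\times r$ orthonormal eigenvector matrix lies in $\mathcal U(\beta)=\{U:\|U\|_{\rm row}^2\le\beta r/d\}$.

Let $\sigma_1\ge\dots\ge\sigma_r$ be the nonzero singular values of $R^*$, and let $\kappa_R=\sigma_1/\sigma_r$. Scaling the eigenvectors gives $R^*=U^*\Lambda U^{*\top}$, where $\Lambda=\operatorname{diag}(I_{r_1},-I_{r-r_1})$ and $U^*\in\mathcal U(\beta\sigma_1)$ has orthogonal columns. We split every $d\times r$ matrix as $U=(U_1,U_2)$ according to the signs in $\Lambda$. The error measure is
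$$TD(S,U)=\frac{\|S-S^*\|^2}{\sigma_1}+\min_Q\|U-U^*Q\|^2,$$
where $Q=\operatorname{diag}(Q_1,Q_2)$ ranges over block-diagonal orthogonal matrices.

**Algorithm.** As in [1, Theorem 1], the algorithm is given the correct $\Lambda$. With $\Delta=S+U\Lambda U^\top$, let
$$f(S,U)=\tfrac12\operatorname{tr}(\Delta\hat A\Delta\hat B)-\operatorname{tr}\{\Delta(\hat B-\hat A)\}+\tfrac12\|U_1^\top U_2\|^2 .$$
One iteration is
$$S^+=\mathcal T_{\bar\alpha}\mathcal J_{\bar s}(S-\eta_1\nabla_Sf),\qquad
U^+=\mathcal P_{\mathcal U(4\beta\|U\|_{\rm op}^2)}(U-\eta_2\nabla_Uf).$$
Here $\nabla_S$ is taken in the space of symmetric matrices, and $\mathcal P$ is Euclidean projection. The map $\mathcal J_{\bar s}$ keeps the $\bar s$ entries of largest magnitude. The map $\mathcal T_{\bar\alpha}$ keeps the entries that are among the $\bar\alpha d$ largest in both their row and their column. Ties at a cutoff are resolved symmetrically, discarding tied entries if necessary. We write $TD_k$ for the error of the $k$th iterate.

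The model constants of [1], after correcting a misprinted superscript in $T_2$ and a missing subscript in $T_4$, are
$$T_1=\frac{\kappa^2\bar w^2}{\mu^2},\quad T_2=\Big(\frac1{a_d}+\frac1{b_d}\Big)^2,\quad T_3=\frac{\|A\|_1^2}{a_1^2}+\frac{\|B\|_1^2}{b_1^2},\quad T_4=\frac1{\kappa^6T_3},$$
where $\bar w=\|A\|_1\|B^{-1}\|_1+\|B\|_1\|A^{-1}\|_1$.

**Theorem 1** (Na, Kolar and Koyejo [1, Theorem 1]). *Assume the side conditions (N1)–(N4) below, and:*

*(a)* $\displaystyle n\ge C_1\max\Big\{\frac{d\log d}{T_3\beta},\ \frac{\kappa^4(T_1s\log d+T_2rd)}{\sigma_r^2}\Big\}$ *and* $\displaystyle\alpha\le\frac{c_1T_4}{\beta r\kappa_R}$;

*(b)* $\eta_1\le c_2/(L\kappa)$, $\ \eta_2=c_3\eta_1/\sigma_1$, *and* $\ 2\bar s/s-1\ge\bar\alpha/\alpha\ge C_2\kappa^4$;

*(c)* $S^0$ *is symmetric,* $U^0\in\mathcal U(9\beta\sigma_1)$, *and* $TD_0\le c_4\sigma_r/\kappa^2$.

*Then every $S^k$ is symmetric, and with probability at least $1-C_4/d^2$, for all $k$,*
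$$TD_k\le\Big(1-\frac{c_5}{\kappa^2\kappa_R}\Big)^kTD_0+\frac{C_3\kappa^2}{\sigma_r}\cdot\frac{T_1s\log d+T_2rd}{n}.\tag{1}$$

The constants are chosen as follows. Fix any $K\ge1$ and $c_3\in(0,1]$. Take $c_2$ small enough and then $C_2$ large enough. Finally take $c_1,c_4,c_5$ small enough and $C_1,C_3,C_4$ large enough. None of them depends on the model.

The side conditions are absent from the printed statement, but all are used in the supplement of [1].

| | Condition | Where [1] uses it |
|---|---|---|
| (N1) | $\eta_1\ge c_2/(KL\kappa)$ | §C.1 takes $\eta_1\asymp1/(L\kappa)$. |
| (N2) | $\bar s\le KC_2\kappa^4s$ | §C.1 takes $\bar s/s\asymp\kappa^4$. |
| (N3) | $\mu\le K$ and $L\kappa\ge1/K$ | The normalization in §B.2 implies this with $K=10$. |
| (N4) | $n\ge C_1d$ | Lemma A.1 assumes $n_X\gtrsim(a_1/a_d)^2d$, and likewise for $n_Y$. |

Section 5 shows that (1) is false if any one of them is deleted.

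## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [1]. It follows the scheme of Yi, Park, Chen and Caramanis [2], Zhang, Wang and Gu [3], and Xu, Ma and Gu [4], and uses eighteen lemmas. As [1] explains, the general theorem of [3] does not apply, because it requires a mixed Hessian close to the identity. The framework of Ha and Barber [5] analyzes different iterations. The recent analysis of Cui and Xu [6] has no sparse component.

We prove the following more general statement, which needs none of (N1)–(N3). Define
$$\ell=\min(\mu,1),\qquad h=\max(L,1),\qquad w=\|A\|_{\rm op}\|B^{-1}\|_{\rm op}+\|B\|_{\rm op}\|A^{-1}\|_{\rm op},$$
$$\tau^2=\frac{s}{\bar s-s}+\frac{2\alpha}{\bar\alpha-\alpha},\qquad \varepsilon^2=\frac{w(\bar s\log d+rd)}{n}.$$

**Theorem 2.** *For each $\theta\in(0,1]$ there are $c,C_0>0$ with the following property. Let $\bar s>s$, $\bar\alpha>\alpha$, $\eta_1=\eta$ and $\eta_2=\theta\eta/\sigma_1$. Suppose that*

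*(i)* $n\ge C_0d$ *and* $n\ge d\log d/(T_3\beta)$;

*(ii)* $\eta h\le c$, $\ \tau\le c\eta\ell$, *and* $\ \bar\alpha T_3\beta r\kappa_R\le c\ell^2/L^2$.

*Then, on one event of probability at least $1-C_0/d^2$, every starting point with $S^0$ symmetric and*

*(iii)* $TD_0+C_0\varepsilon^2/(\ell\sigma_r)\le c\sigma_r\ell/h$

*satisfies, for all $k$,*
$$TD_k\le\Big(1-\frac{\theta\eta\ell}{8\kappa_R}\Big)^kTD_0+\frac{C_0\varepsilon^2}{\ell\sigma_r}.\tag{2}$$

When $\mu\le1\le L$, one may take $\eta\asymp1/L$ and $\bar s/s\asymp\bar\alpha/\alpha\asymp\kappa^2$. Compared with Theorem 1, the contraction gap and the permitted initial error are then larger by a factor $\kappa$, and the permitted $\alpha$ is larger by a factor $\kappa^2$.

Three changes shorten the proof.

1. **Only the true factor has to be incoherent.** We separate the part of the low-rank error that is linear in $U-U^*Q$. The rest is small in Frobenius norm.
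2. **The loss and the penalty form one least-squares objective.** Its curvature follows from one sum-of-squares identity. One estimate for its differential controls both the descent terms and the sizes of the gradients.
3. **Both truncations are handled by one count.** The count does not require the current iterate to be sparse.

The argument also avoids three gaps in [1]. The proof of Lemma D.1 there applies a concentration bound for a fixed matrix to the data-dependent matrix $U^k-U^*Q^k$. The proof of Lemma A.4 drops a term involving $\sum_{ij}|\Delta^*_{ij}|$ without bounding it. The first iteration uses sparsity of $S^0$, which (c) does not assume.

Several ingredients are adapted from earlier work and are proved below. Optimal alignment of factors is used as in Tu et al. [7] and [2, 6]. Near-orthogonality of row-sparse matrices to an incoherent tangent space goes back to Chandrasekaran et al. [8]; see also [2]. Thresholding at an enlarged sparsity level is analyzed in Jain, Tewari and Kar [9] and [2, 3]. The idea of bounding the rows of $\hat AU^*$ is from [1].

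We cite two standard estimates.

- **(G1)** [10, Theorem II.13]. With probability at least $1-2e^{-t^2/2}$, all singular values of an $m\times d$ standard Gaussian matrix, $m\ge d$, lie within $\sqrt d+t$ of $\sqrt m$.
- **(G2)** (Bernstein's inequality [11, Theorem 2.8.2]). For independent standard normals $\xi_j$ and a fixed real vector $\lambda$, with probability at least $1-2e^{-t}$,
$$\Big|\sum_j\lambda_j(\xi_j^2-1)\Big|\le C\big(\|\lambda\|_2\sqrt t+\|\lambda\|_\infty t\big).$$

## 3. Proof of Theorem 2

In this section $C$ denotes a constant that depends at most on $\theta$, and not on $c$ or $C_0$.

### 3.1 The objective as least squares

Consider pairs $x=(M,F)$, where $M$ is a symmetric $d\times d$ matrix and $F$ is an $r_1\times(r-r_1)$ matrix. Put $\|x\|^2=\|M\|^2+\|F\|^2$ and identify $M$ with $(M,0)$. Define
$$\langle x,x'\rangle_H=\operatorname{tr}(M\hat AM'\hat B)+\langle F,F'\rangle,\qquad N=\hat A\Delta^*\hat B-\hat B+\hat A,$$
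and write $\langle N,x\rangle=\langle N,M\rangle$. The quadratic map $q(U)=(U\Lambda U^\top,\,U_1^\top U_2)$ has derivative
$$q'(U)D=(D\Lambda U^\top+U\Lambda D^\top,\ U_1^\top D_2+D_1^\top U_2).$$
Hence
$$\|q'(U)D\|\le3\|U\|_{\rm op}\|D\|,\qquad \|q(D)\|\le2\|D\|^2.\tag{3}$$

Let $y=S-S^*+q(U)-q(U^*)$. Since $q(U^*)=(R^*,0)$, expanding the quadratic loss at $\Delta^*$ gives
$$f=\tfrac12\|y\|_H^2+\langle N,y\rangle+\text{const}.$$
Both gradients are therefore described by the single linear functional $g(x)=\langle y,x\rangle_H+\langle N,x\rangle$:
$$\langle\nabla_Sf,M\rangle=g(M),\qquad\langle\nabla_Uf,D\rangle=g(q'(U)D).\tag{4}$$

### 3.2 Three lemmas

**Lemma 3 (the good event).** *Under (i), the following hold with probability at least $1-C/d^2$.*

*(E1)* $A/2\preceq\hat A\preceq2A$ *and* $B/2\preceq\hat B\preceq2B$. *Consequently* $\frac\ell4\|x\|^2\le\|x\|_H^2\le4h\|x\|^2$.

*(E2)* $\|\hat AU^*\|_{\rm row}\le Ca_1\zeta$ *and* $\|\hat BU^*\|_{\rm row}\le Cb_1\zeta$, *where* $\zeta^2=T_3\beta r\sigma_1/d$.

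*(E3)* $|\langle N,M\rangle|\le C\varepsilon\|M\|_H$ *for every symmetric $M$ that has rank at most $2r$ or has at most $3\bar s$ nonzero entries.*

*Proof.* Write $\hat A=A^{1/2}(I+Z)A^{1/2}$. Then $I+Z$ has the law of $\Xi^\top\Xi/n_X$, where $\Xi$ is an $(n_X-1)\times d$ standard Gaussian matrix. By (G1), the event $\mathcal G=\{\|Z\|_{\rm op}\le15\sqrt{d/n}\}$ has probability at least $1-2e^{-d/2}$. The same holds for $B$. This gives (E1) for large $C_0$, since $\|M\|_H=\|\hat A^{1/2}M\hat B^{1/2}\|$.

We claim that for every fixed $d\times d$ matrix $F$ and every $t\ge1$,
$$\Pr\big(\mathcal G\text{ holds and }|\langle Z,F\rangle|>C\|F\|\sqrt{t/n}\big)\le2e^{-t}.\tag{5}$$
We may assume that $F$ is symmetric and $\|F\|=1$. Split $F=F'+F''$, where $F'$ carries the eigenvalues of magnitude greater than $\sqrt{d/t}$. These magnitudes sum to at most $\sqrt{t/d}$, so $|\langle Z,F'\rangle|\le15\sqrt{t/n}$ on $\mathcal G$. Diagonalizing $F''$ and applying (G2) gives, with probability at least $1-2e^{-t}$,
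$$|\langle Z,F''\rangle|\le C\Big(\sqrt{\frac tn}+\sqrt{\frac dt}\cdot\frac tn\Big)+\frac{|\operatorname{tr}F''|}{n}\le C\sqrt{\frac tn}.$$
This proves (5).

Each entry of $(\hat A-A)U^*$ equals $\langle Z,F\rangle$ for a fixed rank-one $F$ with $\|F\|\le a_1\sqrt{\sigma_1}$. Apply (5) with $t=4\log d$ to all $dr$ entries. By (i),
$$\|\hat AU^*\|_{\rm row}\le\|A\|_1\sqrt{\beta r\sigma_1/d}+Ca_1\sqrt{r\sigma_1\log d/n}\le Ca_1\zeta .$$
The same argument for $B$ completes (E2).

For (E3), write
$$N=(\hat AA^{-1}-I)\hat B-\big[(\hat BB^{-1}-I)\hat A\big]^\top.$$
By symmetry it suffices to treat the first term. Its inner product with $M$ is $\langle Z,F_M\rangle$, where $F_M=A^{1/2}M\hat BA^{-1/2}$. By (E1),
$$\|F_M\|\le\|A^{1/2}\hat A^{-1/2}\|_{\rm op}\,\|M\|_H\,\|\hat B^{1/2}A^{-1/2}\|_{\rm op}\le2\sqrt w\,\|M\|_H.$$
If $M$ has rank at most $2r$, then $|\langle Z,F_M\rangle|\le\sqrt{2r}\,\|Z\|_{\rm op}\|F_M\|$, which suffices on $\mathcal G$.

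For sparse $M$, condition on $\hat B$, which is independent of $Z$. The matrices $F_M$ lie in at most $d^{6\bar s}$ fixed subspaces of dimension at most $3\bar s$. The unit sphere of each has a $\frac12$-net with at most $5^{3\bar s}$ points, so there are at most $d^{15\bar s}$ net points in all. Apply (5) to each with $t=17\bar s\log d$. On $\mathcal G$, outside an event of probability $2/d^2$, we obtain $|\langle Z,F_M\rangle|\le C\sqrt{\bar s\log d/n}\,\|F_M\|$ for all such $M$. ∎

The rest of the proof is deterministic and takes place on this event.

**Lemma 4 (the linearization).** *Let $V=U^*Q$ attain the minimum in $TD(S,U)$. Put $D=U-V$ and $m=q'(V)D$. Then*
$$\|m\|^2\ge2\sigma_r\|D\|^2.$$
*Moreover, if $e$ is symmetric with at most $2\bar\alpha d$ nonzero entries per row, then*
$$|\langle e,m\rangle_H|\le CL\sqrt{\bar\alpha T_3\beta r\sigma_1}\,\|e\|\,\|D\|.$$

*Proof.* Let $P_{ij}=V_i^\top D_j$. For skew-symmetric $J$, the function $\|U_i-V_i\exp(tJ)\|^2$ is minimal at $t=0$. Differentiating shows that $P_{ii}$ is symmetric. Expanding the square gives
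$$\begin{aligned}\|m\|^2&=2\|D\Lambda V^\top\|^2+2\operatorname{tr}P_{11}^2+2\operatorname{tr}P_{22}^2-4\operatorname{tr}(P_{12}P_{21})+\|P_{12}+P_{21}^\top\|^2\\&=2\|D\Lambda V^\top\|^2+2\|P_{11}\|^2+2\|P_{22}\|^2+\|P_{12}-P_{21}^\top\|^2.\end{aligned}$$
The first claim follows from $V^\top V\succeq\sigma_rI$.

For the second claim, note that
$$\langle e,m\rangle_H=\langle e\hat AV,\hat BD\Lambda\rangle+\langle e\hat BV,\hat AD\Lambda\rangle.$$
Cauchy–Schwarz in each row of $e$ gives $\|e\hat AV\|\le\sqrt{2\bar\alpha d}\,\|e\|\,\|\hat AV\|_{\rm row}$, and likewise for $\hat B$. Right multiplication by $Q$ preserves row norms, so (E1) and (E2) finish the proof. ∎

**Lemma 5 (truncation).** *Let $W$ be symmetric and $S^+=\mathcal T_{\bar\alpha}\mathcal J_{\bar s}(S^*+W)$. There are symmetric index sets $\Gamma\subseteq\Omega$ such that $|\Omega|\le3\bar s$, each row of $\Gamma$ has at most $2\bar\alpha d$ elements, and*
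$$\|S^+-S^*\|\le\|W_\Gamma\|+\tau\|W_\Omega\|.$$

*Proof.* Put $M=S^*+W$ and $\Gamma=\operatorname{supp}S^+\cup\operatorname{supp}S^*$. Let $\Omega$ consist of $\operatorname{supp}S^*$, the positions of the $\bar s$ largest entries of $M$ (including those kept by $\mathcal J_{\bar s}$), and their transposes. With $I=\operatorname{supp}S^*\setminus\operatorname{supp}S^+$, we have
$$S^+-S^*=W_\Gamma-M_I.$$

Take $(i,j)\in I$ with $M_{ij}\ne0$. This entry was discarded. So $M_\Omega$ has at least $\bar s$ entries of magnitude at least $|M_{ij}|$, or at least $\bar\alpha d$ such entries in row $i$, or at least $\bar\alpha d$ in column $j$. In these cases at most $s$, $\alpha d$ and $\alpha d$ of them, respectively, lie in $\operatorname{supp}S^*$. The others are entries of $W_\Omega$. Hence
$$M_{ij}^2\le\frac{\|W_\Omega\|^2}{\bar s-s}+\frac{\|(W_\Omega)_{i\cdot}\|^2+\|(W_\Omega)_{\cdot j}\|^2}{(\bar\alpha-\alpha)d}.$$
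The set $I$ has at most $s$ elements, and at most $\alpha d$ in any row or column. Summing over $I$ gives $\|M_I\|\le\tau\|W_\Omega\|$. ∎

### 3.3 The descent inequality

Take $c\le1/4$, so that $\eta\ell\le1$ and $\tau\le1$. Suppose that $S$ is symmetric and
$$TD(S,U)\le c\sigma_r\ell/h.\tag{6}$$
Let $V,D,m$ be as in Lemma 4, and put
$$E=S-S^*,\qquad G=\nabla_Sf,\qquad\Phi=\sigma_1TD(S,U)=\|E\|^2+\sigma_1\|D\|^2.$$
Since $G$ is symmetric, so is $S^+$. Apply Lemma 5 to $W=E-\eta G$, and set $e=E_\Gamma$, $e'=E-e$ and $p=q(D)$. Because $q$ is quadratic and $q(V)=q(U^*)$,
$$y=(e+m)+(e'+p),\qquad q'(U)D=m+2p.$$
We measure the main terms and the remainders by
$$\nu^2=\|e\|_H^2+\|m\|_H^2,\qquad\delta=\|e'\|_H+\|p\|_H+\varepsilon.$$
Lemma 4, (E1) and the last condition in (ii) give
$$\nu^2\ge\frac\ell4\big(\|e\|^2+\sigma_r\|D\|^2\big),\qquad|\langle e,m\rangle_H|\le C\sqrt c\,\ell\sqrt{\sigma_r}\,\|e\|\|D\|\le C\sqrt c\,\nu^2.\tag{7}$$

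**Step 1: expand the squares.** By Lemma 5 and (4),
$$\begin{aligned}\|S^+-S^*\|^2&\le\|e-\eta G_\Gamma\|^2+3\tau\|(E-\eta G)_\Omega\|^2\\&\le\|E\|^2-\|e'\|^2+6\tau\|E\|^2-2\eta g(e)+7\eta^2\|G_\Omega\|^2.\end{aligned}$$
By (6), $\|D\|\le\sqrt{\sigma_1}/2$, so $\sqrt{\sigma_1}/2\le\|U\|_{\rm op}\le2\sqrt{\sigma_1}$. Thus $V$ lies in the convex set $\mathcal U(4\beta\|U\|_{\rm op}^2)$, and
$$\sigma_1\|U^+-V\|^2\le\sigma_1\|D-\eta_2\nabla_Uf\|^2\le\sigma_1\|D\|^2-2\eta\theta\,g(m+2p)+\frac{\eta^2}{\sigma_1}\|\nabla_Uf\|^2.$$

**Step 2: estimate $g$.** Suppose that the first component of $x$ has rank at most $2r$ or at most $3\bar s$ nonzero entries. Then (E3) gives
$$|g(x)-\langle e+m,x\rangle_H|\le C\delta\|x\|_H,\qquad\text{and so}\qquad|g(x)|\le C(\nu+\delta)\|x\|_H.\tag{8}$$
Apply the first bound to $x=e$ and to $x=m+2p=q'(U)D$. Using $\|p\|_H\le\delta$ and (7),
$$g(e)+\theta g(m+2p)\ge\langle e+m,e+\theta m\rangle_H-C\delta(\nu+\delta)\ge(\theta-C\sqrt c)\nu^2-C\delta(\nu+\delta).$$
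By (4), $\|G_\Omega\|^2=g(G_\Omega)$ and $\|\nabla_Uf\|^2=g(q'(U)\nabla_Uf)$. The second bound in (8), together with (E1) and (3), therefore gives
$$\|G_\Omega\|^2+\|\nabla_Uf\|^2/\sigma_1\le Ch(\nu+\delta)^2.$$

**Step 3: combine.** Let $\Phi^+=\sigma_1TD(S^+,U^+)$. Add the two inequalities of Step 1 and insert the bounds of Step 2. Use $\eta h\le c$ and $C\delta\nu\le\theta\nu^2/2+C^2\delta^2/(2\theta)$. For small $c$ the result is
$$\Phi^+\le\Phi-\big(\|e'\|^2+\theta\eta\nu^2\big)+6\tau\|E\|^2+C\eta\delta^2.$$
Put $\Psi=\|e'\|^2+\eta\ell(\|e\|^2+\sigma_r\|D\|^2)$. By (7), the term in parentheses is at least $\theta\Psi/4$. By (ii), $\tau\|E\|^2\le c\Psi$. By (E1), (3), (ii) and (6),
$$\eta\delta^2\le C\eta h\big(\|e'\|^2+\|D\|^4\big)+3\eta\varepsilon^2\le Cc\Psi+3\eta\varepsilon^2.$$
For small $c$, then, $\Phi^+\le\Phi-\theta\Psi/8+C\eta\varepsilon^2$. Since $\Psi\ge\eta\ell\Phi/\kappa_R$, we have shown that (6) implies
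$$TD(S^+,U^+)\le\Big(1-\frac{\theta\eta\ell}{8\kappa_R}\Big)TD(S,U)+\frac{C\eta\varepsilon^2}{\sigma_1}.\tag{9}$$

Take $C_0\ge8C/\theta$. If (2) holds at step $k$, then (iii) gives (6), and (9) gives (2) at step $k+1$. Induction proves Theorem 2. ∎

The projection was used only because it does not increase the distance to $V$. Theorem 2 therefore also holds if the projection is omitted.

## 4. Proof of Theorem 1

We check the hypotheses of Theorem 2 with $\theta=c_3$. Condition (i) follows from (a) and (N4).

By (N3), $\ell\ge\mu/K$ and $h\le KL\kappa$. Together with (b) and (N1), this gives
$$\eta h\le Kc_2,\qquad\eta\ell\ge\frac{c_2}{K^2\kappa^2},\qquad\min\Big\{\frac\ell h,\frac{\ell^2}{L^2}\Big\}\ge\frac1{K^2\kappa^2}.\tag{10}$$
By (a), (b) and (N2),
$$\tau^2\le\frac4{C_2\kappa^4-1},\qquad\bar\alpha T_3\beta r\kappa_R\le\frac{2KC_2c_1}{\kappa^2}.$$
So (ii) holds when $c_2$, $C_2$ and $c_1$ are chosen in the stated order.

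The two summands of $w$ have product at least $1$, and $\|M\|_{\rm op}\le\|M\|_1$ for symmetric $M$. Hence $2\le w\le\bar w$. It follows that
$$\frac w\mu\le\frac{K\bar w^2}{\mu^2}=\frac{KT_1}{\kappa^2}.$$
Also,
$$\frac w\mu\le\frac{a_1/a_d}{b_d^2}+\frac{b_1/b_d}{a_d^2}\le\kappa T_2.$$
Using (N2) and then (a), we get
$$\frac{\varepsilon^2}{\ell\sigma_r}\le\frac{K^3C_2\kappa^2}{\sigma_r}\cdot\frac{T_1s\log d+T_2rd}n\le\frac{K^3C_2}{C_1}\cdot\frac{\sigma_r}{\kappa^2}.\tag{11}$$
By (10), (11) and (c), condition (iii) holds for small $c_4$ and large $C_1$. Substituting (10) and the first inequality of (11) into (2) gives (1), with $c_5=c_2c_3/(8K^2)$, $C_3=K^3C_0C_2$ and $C_4=C_0$. ∎

## 5. The side conditions cannot be deleted

This section is not part of the proof. Fix any values of the constants. Each example satisfies (a)–(c) and three of the side conditions, and violates (1) at $k=1$. Tuning parameters that are not specified are chosen to satisfy (b), (N1) and (N2). Write $\rho=1-c_5/(\kappa^2\kappa_R)$.

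For the first three examples, fix a large $d$ divisible by $4$. Let $u,v$ be orthonormal vectors with entries $\pm\sqrt{2/d}$ on the first $d/2$ coordinates. Take
$$B=I,\qquad A^{-1}=I+R^*,\qquad R^*=\tfrac12(uu^\top-vv^\top),\qquad S^*=0,$$
with $\beta=2$, $s=1$ and $\alpha$ small. As $n\to\infty$, the matrix $N$ tends to zero in probability and the last term of (1) vanishes. So (1) requires $TD_1\le\rho\,TD_0$ in the limit. Below, $t>0$ is small.

**Without (N1).** Take $S^0=0$ and $U^0=(1+t)U^*$. As $\eta_1\to0$ we have $U^1\to U^0$, so there is no contraction by the factor $\rho$.

**Without (N2).** Take the same $U^0$, with $S^0=R^*-U^0\Lambda U^{0\top}$, $\bar\alpha=1/2$ and $\bar s=d^2$. Then $y=0$, and $(S^1,U^1)\to(S^0,U^0)$ as $n\to\infty$.

**Without (N3).** Multiply $A$ and $B$ by $\lambda>0$. This multiplies $L$ by $\lambda^2$ and leaves $\kappa,\kappa_R,T_3,T_4$ unchanged. In the rescaled model take
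$$\eta_1=\frac{c_2}{L\kappa},\qquad S^0=0,\qquad U^0=U^*\begin{pmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{pmatrix}.$$
Since $U^0\Lambda U^{0\top}=R^*$, only the penalty acts in the limit $n\to\infty$. It gives
$$U^1-U^*=\Big(1-\frac{2c_2c_3}{L\kappa}\Big)(U^0-U^*)+O(t^2).$$
The square of this factor exceeds $\rho$ both for small $\lambda$ and for large $\lambda$. So both inequalities in (N3) are needed.

**Without (N4).** For arbitrarily large $k_0$, there are $k_0$-regular graphs on arbitrarily many vertices $d_0$ whose adjacency eigenvalues, apart from the top one, have magnitude at most $2\sqrt{k_0}$ [12]. Let $\mathsf G$ be such an adjacency matrix and let $\sigma=\sqrt{k_0}/4$. Padding with zeros to size $d$, put
$$R^*=\frac\sigma{d_0}\mathbf 1\mathbf 1^\top,\qquad S^*=-\frac\sigma{k_0}\mathsf G,\qquad B=I,\qquad A=(I+\Delta^*)^{-1}.$$
Then $\|\Delta^*\|_{\rm op}\le1/2$. We may take $\kappa=3$, $T_2=25/4$, $r=1$, $\beta=d/d_0$, $\alpha=k_0/d$ and $s=k_0d_0$.

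First fix $k_0$ so large that $\sigma^2>2025\,C_1$, $c_4\sigma\ge9$ and $\rho+225\,C_3/\sigma<1$. We have
$$\|(\Delta^*)^j\|_1\le\min\{(2\sigma)^j,\ 2^{-j}\sqrt{d_0}\}.$$
The Neumann series for $A$ and dominated convergence give $T_3=o(d_0)$. Since $\alpha\beta=k_0/d_0$, we can fix $d_0$ so that the condition on $\alpha$ holds. Now let $d\to\infty$ with $n_X=n_Y=\lfloor d/4\rfloor$. Condition (a) eventually holds, and the last term of (1) tends to $225\,C_3/\sigma$.

The space $\ker\hat A\cap\ker\hat B\cap(U^*)^\perp$ has dimension at least $d/2$. A vertex of its intersection with $[-1,1]^d$ has at least $d/2$ coordinates equal to $\pm1$. So the space contains a unit vector $z$ with $\|z\|_\infty\le\sqrt{2/d}$. Start from $S^0=S^*$ and $U^0=U^*+z$. This start depends on the data, as does the one in [1]. Then $TD_0=1$, and (c) holds for large $d$.

Because $\hat Az=\hat Bz=0$, the gradient step preserves $z^\top U=1$. By (G1), its output has norm $O(1)$ with probability tending to one. The projection clips entries at a level of at least $2\sqrt{\sigma/d_0}$, so it changes $O(1)$ coordinates by $O(1)$ each. Hence $TD_1\ge(z^\top U^1)^2=1-o(1)$, which contradicts (1).
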